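# All-loop renormalizability of $N=1/2$ SYM theories with interacting matter

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study nonanticommutative SYM theories with gauge group $SU(\mathcal N)\otimes U(1)$, any number of adjoint chiral multiplets, cubic superpotentials and masses. We prove that gauge invariance and $N=1/2$ supersymmetry can be maintained to all orders in perturbation theory. Up to field redefinitions, the renormalization group changes the action only by terms of the form $Q^2X$. It follows that the nonanticommutativity parameter and the antichiral superpotential are not renormalized. It also follows that the deformation-dependent couplings selected at one loop by Penati, Romagnoni and Siani suffice at every order. Using in addition the superconformal invariance of $N=4$ SYM, we obtain an $N=1/2$ deformation of the $SU(\mathcal N)$ $N=4$ theory which is finite to all orders.

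## 1 Introduction

A constant self-dual graviphoton background turns the superspace seen by D-branes into a nonanticommutative (NAC) one, with $\{\theta^\alpha,\theta^\beta\}=C^{\alpha\beta}$ [1, 2]. Field theories on this superspace keep two supercharges $Q_\alpha$ out of four and acquire interactions of dimension five and six. Despite these interactions, the NAC Wess–Zumino model can be renormalized to all orders, and its antichiral superpotential is not corrected [3].

Less is known for gauge theories. Lunin and Rey [4] and Berenstein and Rey [5] showed by power counting that the number of divergent structures is finite. Power counting does not decide whether the divergences can be subtracted while keeping both gauge invariance and the deformed supersymmetry. This was checked at one loop in the absence of Yukawa couplings [6, 7].

With a cubic superpotential the first attempt failed [8]. Supersymmetry ties together the abelian and non-abelian antichiral couplings, while the corresponding fields renormalize differently. Penati, Romagnoni and Siani [9] solved this problem by giving the abelian matter fields their own kinetic coupling $\kappa$. They proposed an action for one adjoint multiplet and gave diagrammatic evidence that it is renormalizable at one loop. Their mechanism was confirmed in components in [10], and the abelian case was worked out in [11].

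Beyond one loop, Jack and Purdy [12] found that the Yukawa-dependent part of the two-loop renormalization of $C^{\alpha\beta}$ vanishes. They asked for an all-order proof and suggested that it might come from a Slavnov–Taylor identity. Finiteness of a deformed $N=4$ theory was conjectured in [7] and argued for in the abelian case in [11]. The supergravity dual of [13] points in the same direction.

Here we establish three results, writing $Q^2=Q_1Q_2$.

**(A)** For any number of adjoint multiplets, with cubic and mass terms, the Slavnov–Taylor identity for gauge invariance and $N=1/2$ supersymmetry can be satisfied to all orders.

**(B)** The subtractions can be chosen so that, up to field redefinitions, the action runs only by terms $Q^2X$ with $X$ local and gauge invariant. In particular, $C^{\alpha\beta}$ and the antichiral superpotential do not run. In the massless case the action (3.1) is closed under renormalization, and for one flavor its deformation-dependent couplings are those of [9].

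**(C)** For $SU(\mathcal N)$ with $\mathcal N\ge3$, the $N=4$ theory has a nontrivial $N=1/2$ deformation which is finite to all orders. This result takes the finiteness and unitarity of the undeformed theory as input.

We use algebraic renormalization in the Wess–Zumino gauge [14, 15], so no supersymmetric regulator is needed. The power counting is that of [5]. The idea of deriving non-renormalization theorems by promoting couplings to superfields comes from [16], and it was adapted to algebraic renormalization in [17].

We apply that idea to the overall normalization of the kinetic terms and to $C^{\alpha\beta}$ itself. The first step removes all the relevant cohomology except for a small pure gauge sector at one loop. The second step removes the rest.

Section 2 describes the classical theory and Section 3 lists the terms $Q^2X$. Section 4 sets up the quantization. We prove (A) and (B) in Section 5 and (C) in Section 6. Two Appendices contain algebraic details.

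## 2 The general setting

We work in Euclidean space and in the Wess–Zumino gauge, keeping the auxiliary fields. The vector multiplet $(A,\lambda,\bar\lambda,D)$, the chiral multiplets $(\phi,\psi,F)_i$ and the antichiral multiplets $(\bar\phi,\bar\psi,\bar F)^i$ are $\mathcal N\times\mathcal N$ matrices. We set $\epsilon_{12}=\epsilon^{12}=1$ and $X^\alpha=\epsilon^{\alpha\beta}X_\beta$, and likewise for dotted indices. With $\nabla=\partial+[A,\cdot\,]$ we define

$$
\begin{gathered}
{}[\nabla_{\alpha\dot\alpha},\nabla_{\beta\dot\beta}]=\epsilon_{\dot\alpha\dot\beta}f_{\alpha\beta}+\epsilon_{\alpha\beta}\bar f_{\dot\alpha\dot\beta},\qquad \bar\lambda^2=\bar\lambda_{\dot\alpha}\bar\lambda^{\dot\alpha},\\
\Sigma_\alpha=\nabla_{\alpha\dot\alpha}\bar\lambda^{\dot\alpha},\qquad Y_\alpha=\nabla_{\alpha\dot\alpha}(\bar\lambda^{\dot\alpha}\bar\phi+\bar\phi\bar\lambda^{\dot\alpha}).
\end{gathered}\tag{2.1}
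$$

Up to normalizations, the $N=1/2$ transformations of [1, 10, 18] are

$$
\begin{aligned}
&Q_\alpha A_{\beta\dot\beta}=\epsilon_{\alpha\beta}\bar\lambda_{\dot\beta},\qquad Q_\alpha\bar\lambda_{\dot\beta}=0,\qquad Q_\alpha D=-\tfrac12\Sigma_\alpha,\\
&Q_\alpha\lambda_\beta=f_{\alpha\beta}+\epsilon_{\alpha\beta}D+C_{\alpha\beta}\bar\lambda^2,\\
&Q_\alpha\phi=\psi_\alpha,\qquad Q_\alpha\psi_\beta=\epsilon_{\alpha\beta}F,\qquad Q_\alpha F=0,\\
&Q_\alpha\bar\phi=0,\qquad Q_\alpha\bar\psi_{\dot\alpha}=\nabla_{\alpha\dot\alpha}\bar\phi,\\
&Q_\alpha\bar F=\nabla_{\alpha\dot\alpha}\bar\psi^{\dot\alpha}-[\lambda_\alpha,\bar\phi]+C_{\alpha\beta}Y^\beta .
\end{aligned}\tag{2.2}
$$

They commute with ordinary gauge transformations, and they imply

$$
Q_\gamma f_{\alpha\beta}=\tfrac12(\epsilon_{\gamma\alpha}\Sigma_\beta+\epsilon_{\gamma\beta}\Sigma_\alpha),\qquad Q_\alpha\Sigma_\beta=0,\qquad Q_\alpha Y_\beta=\epsilon_{\alpha\beta}[\bar\lambda^2,\bar\phi].\tag{2.3}
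$$

These identities give $\{Q_\alpha,Q_\beta\}=0$ off shell. The check does not use the symmetry of $C_{\alpha\beta}$.

The kinetic terms are $Q^2K_0$, where

$$
K_0=\int\Big[\frac1{g^2}{\rm Tr}\,\lambda^\alpha\lambda_\alpha+\frac1{g_0^2}{\rm Tr}\lambda^\alpha\,{\rm Tr}\lambda_\alpha+{\rm Tr}\,\bar F^i\phi_i+\frac{\kappa-1}{\mathcal N}{\rm Tr}\bar F^i\,{\rm Tr}\phi_i\Big].\tag{2.4}
$$

The matter terms may carry flavor matrices, provided the kinetic terms stay nondegenerate. The chiral superpotential is $Q^2\int W(\phi)$, with $W$ any invariant polynomial of degree at most three. The antichiral superpotential is

$$
\begin{aligned}
S_{\bar W}={}&\int\bar h_{ijk}{\rm Tr}\Big[\bar F^i\bar\phi^j\bar\phi^k+\bar\psi^i_{\dot\alpha}\bar\psi^{j\dot\alpha}\bar\phi^k-\tfrac43C^{\alpha\beta}f_{\alpha\beta}\bar\phi^i\bar\phi^j\bar\phi^k-\tfrac13C^{\alpha\beta}\nabla_{\alpha\dot\alpha}\bar\phi^i\,\nabla_\beta{}^{\dot\alpha}\bar\phi^j\,\bar\phi^k\Big]\\
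&+\int\bar m_{ij}{\rm Tr}\Big[\bar F^i\bar\phi^j+\tfrac12\bar\psi^i_{\dot\alpha}\bar\psi^{j\dot\alpha}-C^{\alpha\beta}f_{\alpha\beta}\bar\phi^i\bar\phi^j\Big],
\end{aligned}\tag{2.5}
$$

with $\bar h_{ijk}$ cyclic and $\bar m_{ij}$ symmetric. Its invariance is checked in Appendix A. It is not of the form $Q^2X$, since no variation in (2.2) produces $\bar F\bar\phi^2$ or $\bar F\bar\phi$.

## 3 The most general gauge invariant action

### 3.1 Dimensional analysis and global symmetries

Let $d$ be the canonical dimension and $R$ the R-charge. Following [5] we use the twisted dimension $\hat d=d+R/2$. We also need $e=d+3R/2$.

| | $\nabla$ | $\bar\lambda$ | $f,\bar f,D$ | $\lambda$ | $\phi$ | $\psi$ | $F$ | $\bar\phi$ | $\bar\psi$ | $\bar F$ | $Q$ | $C$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\hat d$ | 1 | 1 | 2 | 2 | 4/3 | 4/3 | 4/3 | 2/3 | 5/3 | 8/3 | 0 | 0 |
| $R$ | 0 | −1 | 0 | 1 | 2/3 | −1/3 | −4/3 | −2/3 | 1/3 | 4/3 | −1 | 2 |
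| $e$ | 1 | 0 | 2 | 3 | 2 | 1 | 0 | 0 | 2 | 4 | −1 | 2 |

*Table 1. Charges of the fields. In addition, chiral and antichiral fields have $\Phi$-charge $+1$ and $-1$.*

Let $V$ be the space of integrated gauge invariant polynomials with $\hat d\le4$ and no free dotted index. Free undotted indices and any R-charge are allowed, and field-independent terms are dropped. The space $V$ is finite dimensional and stable under $Q_\alpha$.

Results (A) and (B) will hold for every $Q$-invariant action in $V$ with kinetic terms $Q^2K_0$.

### 3.2 The general action

We list the Lorentz invariant, R-neutral terms $Q^2X$ of the massless theory. Write $X=\sum_kC^kX_k$, so that $X_k$ has $\hat d=4$ and $e=6-2k$. If $p$ and $q$ count chiral and antichiral fields, then $\hat d=4$ allows only
$$(p,q)=(0,0),\ (1,1),\ (3,0),\ (0,3),\ (2,2),\ (1,4),\ (0,6).$$
The supercharges preserve $p$ and $q$.

- **$k=0$.** All fields have $R\le\hat d/2$, with equality only for $\lambda,\phi,\bar F$. Hence $X_0$ consists of $\lambda\lambda$, $\bar F\phi$ and $\phi^3$.
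- **$k=1$.** Now $X_1$ has $e=4$ and two symmetrized undotted indices. The last four sectors contain no such operator. The sector $(3,0)$ gives $\psi\psi\phi$. In the sector $(1,1)$ we use $Q^2Q_\alpha=0$ to move the supercharges off the chiral field, which leaves $f\phi\bar\phi$ up to order $C^2$. The sector $(0,0)$ gives $fD$ and $\lambda\Sigma$. These are annihilated by $Q^2$, because $\Sigma_{(\alpha}\Sigma_{\beta)}$ vanishes when its color indices are contracted symmetrically.
- **$k=2$.** Here $Q^2X_2$ has $e=0$, so it is a polynomial in $F,\bar\phi,\bar\lambda$. The term $\bar\phi^6$ cannot occur, because $Q$ vanishes on the sector $(0,6)$. By Appendix B, the only $\bar\lambda^4$ structure that occurs is ${\rm Tr}(\bar\lambda^2\bar\lambda^2)$.
- **$k\ge3$.** No operator has $e<0$. Those with $e=0$ carry no undotted index, and no scalar is cubic in $C$.

All these terms are contained in

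$$
\begin{aligned}
S={}&Q^2\Big[K_0+\int W(\phi)+C^{\alpha\beta}\!\int\big(t\,f_{\alpha\beta}\phi\bar\phi+\tilde h_3\,\psi_\alpha\psi_\beta\phi\big)\Big]+S_{\bar W}\\
&+C^2\!\int\Big[h_3F^3+h_4F^2\bar\phi^2+h_5F\bar\phi^4+l\,F\bar\phi\bar\lambda\bar\lambda+\tilde t_6\,\bar\phi^3\bar\lambda\bar\lambda+l_0{\rm Tr}(\bar\lambda^2\bar\lambda^2)\Big].
\end{aligned}\tag{3.1}
$$

Apart from $l_0$, each new coupling stands for a general invariant tensor in color and flavor.

For one flavor we can impose charge conjugation, which transposes the fields and changes the signs of $C$ and of the vector multiplet. Then $t$ has five components and $\tilde h_3$ has one. The tensors $h_3,h_4,h_5,l,\tilde t_6$ run over the trace structures listed in [9], with each trace accompanied by its reverse. The coupling $l_0$ is the third gauge coupling of [7].

The superspace integral $\int d^4\theta\,\bar\theta^2$ acts as $Q^2$ on the lowest component, so these are the deformation-dependent couplings of [9]. We keep $W$ general so that we need not invoke its non-renormalization. Multi-trace terms in $W$ are harmless, since the obstruction of [8] concerns $S_{\bar W}$.

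## 4 Quantization

### 4.1 Couplings as supermultiplets

We enlarge the theory by three sets of constant parameters on which $Q_\alpha$ acts.

First, we replace $C_{\alpha\beta}$ in (2.2) by a general matrix $M_{\alpha\beta}$, with

$$
Q_\gamma M_{\alpha\beta}=\epsilon_{\gamma\alpha}\chi_\beta,\qquad Q_\gamma\chi_\beta=0.\tag{4.1}
$$

Let $\xi^\alpha$ be a constant commuting ghost with $R=1$ and $\hat d=0$. The operator $\xi Q\equiv\xi^\alpha Q_\alpha$ contains $M$ only through $\xi^\alpha M_{\alpha\beta}$, which it annihilates. Thus $(\xi Q)^2=0$ still holds.

Second, we introduce

$$
Q_\alpha\tau=\zeta_\alpha,\qquad Q_\alpha\zeta_\beta=\epsilon_{\alpha\beta}\rho,\qquad Q_\alpha\rho=0.\tag{4.2}
$$

Third, we take a basis $K_I$ of $V$ and give each element a coupling $v^I$. We define $Q_\alpha v^I$ by requiring $Q_\alpha(v^IK_I)=0$. The $v^I$ carry the spin and charges that compensate those of $K_I$.

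Let $\gamma$ be the gauge BRST operator with ghost $c$, and set $s=\gamma+\xi Q$ and $s\bar c=B$. We introduce an antifield $\varphi^*$ for each field $\varphi$ of (2.2) and for $c$. In Landau gauge the extended action is

$$
S_{\rm ext}=Q^2(\tau K_0)+v^IK_I+\sum_\varphi\int\varphi^*s\varphi+s\!\int{\rm Tr}\,\bar c\,\partial\!\cdot\!A .\tag{4.3}
$$

It satisfies the Slavnov–Taylor identity

$$
\mathcal S(\Gamma)\equiv\tfrac12(\Gamma,\Gamma)+\int{\rm Tr}\,B\frac{\delta\Gamma}{\delta\bar c}+\xi Q^{\rm par}\,\Gamma=0 .\tag{4.4}
$$

Here $(\,,)$ is the antibracket and $Q^{\rm par}$ acts on the parameters only. We write $\mathcal B_\Gamma$ for the linearization of $\mathcal S$, and $b=\mathcal B_{S_{\rm ext}}$.

The propagators come from $\tau Q^2K_0$ at $M=\chi=0$ and from the gauge fixing at $\xi=0$. Everything else is a vertex. Coefficients lie in the ring $\mathcal O$ of formal power series in $v$ and $M$ that are polynomial at each order in $\chi,\zeta,\rho,\tau^{\pm1},\ln\tau$.

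The *physical points* are those where $\tau=1$, $\zeta=\rho=\chi=0$, $M=C$, and the functional $v^IK_I$ is invariant under (2.2). There the variations of all parameters vanish, and (4.4) is the identity of the original theory.

### 4.2 The action principle

We use a mass-independent subtraction scheme with scale $\mu$ that respects the linear symmetries. Couplings of positive dimension are treated as insertions, so an infrared cutoff is understood (see [19] for the corresponding form of the identity). Only local ultraviolet terms enter the argument.

We rely on three standard facts.

1. *Quantum action principle* [14]. If $\mathcal S(\Gamma)=O(\hbar^L)$, then $\mathcal S(\Gamma)=\hbar^L\Delta+O(\hbar^{L+1})$ with $\Delta$ local and $b\Delta=0$. A counterterm $-\hbar^LX$ changes $\Delta$ into $\Delta-bX$. Moreover, let $\Xi\cdot\Gamma$ denote the insertion of a local functional $\Xi$. Then the lowest nonvanishing order of any combination of $\mu\partial_\mu\Gamma$, $\partial\Gamma/\partial v^I$ and $\mathcal B_\Gamma(\Xi\cdot\Gamma)$ is local.
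2. *Linear identities of the Landau gauge* [14, 20]. These local functionals are independent of $B$ and contain $\bar c$ only through a shift of $A^*$. They are invariant under rigid gauge transformations and under constant shifts of $c$.
3. *Absence of gauge anomalies.* At $\xi=0$, (4.4) is the ordinary BRST identity. The fermions are in a real representation, so dimensional regularization with Majorana spinors preserves this identity for any gauge invariant vertices. Hence in any scheme $\Delta|_{\xi=0}$ can be removed by a counterterm.

We call a local functional *admissible* if it has the properties in item 2 and is a Lorentz scalar with $\hat d=4$ and vanishing R- and $\Phi$-charges, parameters included.

All antifields have $\hat d>0$, and so does $\partial c$. The degree of an admissible functional in these variables is therefore bounded. The antifield $c^*$ has $\hat d=4$ and could only appear as ${\rm Tr}\,c^*$. This does not occur in (4.3), so we omit it.

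We assign *weight* one to $\tau,\zeta,\rho,v^I,\bar c,B$ and the antifields. All other variables, including $\ln\tau$, have weight zero. Every term of (4.3) has weight one. Consequently $b$ preserves the weight, and **$L$-loop terms have weight $1-L$**. The counterterms constructed below respect this rule.

## 5 All-loop renormalizability and gauge invariance

Results (A) and (B) follow from one algebraic statement.

> **(★)** Let $\Delta$ be admissible, of weight $w\le0$, with $b\Delta=0$. If $\Delta$ has ghost number one and vanishes at $\xi=0$, then $\Delta=bX$. If $\Delta$ has ghost number zero, then $\Delta=Q^2X+b\,\Xi$ with $X\in\mathcal O\otimes V$.

To prove it we split $b=\gamma+\xi Q+\delta$, where $\gamma$ and $Q$ now also act on the antifields. The operator $\delta$ replaces an antifield by the corresponding field equation. Only $\gamma$ changes the degree in $c$, and only $\delta$ changes the degree in the antifields.

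### 5.1 A homotopy formula

Suppose a $Q$-stable space carries odd operators $q^\alpha$ with

$$
\{q^\alpha,q^\beta\}=0,\qquad\{Q_\alpha,q^\beta\}=\delta_\alpha^\beta\,\mathsf N,\tag{5.1}
$$

where $\mathsf N$ is invertible and commutes with $Q$ and $q$. Then two properties hold.

- **(H1)** A $\xi Q$-closed polynomial of positive degree in $\xi$ is $\xi Q$-exact.
- **(H2)** A $Q$-invariant element is $Q^2$-exact.

For (H1), note that

$$
\Big\{\xi Q,\ \mathsf N^{-1}q^\alpha\frac{\partial}{\partial\xi^\alpha}\Big\}=\xi^\alpha\frac{\partial}{\partial\xi^\alpha}+\mathsf N^{-1}q^\alpha Q_\alpha .\tag{5.2}
$$

The last term is the number operator of two fermionic oscillators, with eigenvalues $0,1,2$. The right-hand side is therefore invertible in positive $\xi$-degree, and it commutes with $\xi Q$. For (H2), an invariant element $Z$ obeys $Z=Q_1Q_2\,\mathsf N^{-2}q^2q^1Z$.

Operators $q^\alpha$ are provided by any *triplet* $(x,x_\alpha,x')$ which transforms as in (4.2) and does not occur in the variation of any other variable. We define the derivations

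$$
q^\alpha x=0,\qquad q^\alpha x_\beta=\delta^\alpha_\beta x,\qquad q^\alpha x'=x^\alpha .\tag{5.3}
$$

They satisfy (5.1), with $\mathsf N$ counting the degree in the triplet.

For the triplet $(\tau,\zeta,\rho)$ we call this degree $n$. Then $\mathsf N=n+\partial/\partial\ln\tau$, which is invertible on polynomials in $\ln\tau$ whenever $n\ne0$. A term of weight $w$ with $j$ antifields and degree $r$ in $v$ has

$$
n=w-j-r.\tag{5.4}
$$

### 5.2 Ghost and antifield sector

*Removing $c$.* Let $\Delta_k$ be the part of $\Delta$ of highest degree $k$ in $c$, and suppose $k\ge1$. Then $\gamma\Delta_k=0$. The ghost number equals $k+\deg_\xi-j$, so in both cases of (★) every term of $\Delta_k$ has $j\ge1$.

For fixed $j$ we choose the integrand $j^{-1}\sum\varphi^*\,\delta\Delta_k/\delta\varphi^*$. Antifields transform linearly under $\gamma$, so this integrand is strictly $\gamma$-closed. It is also invariant under rigid gauge transformations and contains $c$ only through derivatives.

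We now use the standard change of variables [21]. The new variables are the covariant derivatives of covariant fields and antifields, the symmetrized derivatives $u=\partial_{(\mu_1}\cdots A_{\mu_m)}$, and the variations $\gamma u$, which replace the derivatives of $c$. The pairs $(u,\gamma u)$ are contractible, and undifferentiated $c$ is absent. Hence $\Delta_k=\gamma X$ with $X$ admissible.

Subtracting $bX$ lowers $k$ and does not lower the degree in $\xi$. After finitely many steps $\Delta$ is independent of $c$, and then $\gamma\Delta=0$.

*Removing the antifields.* Let $\Delta_j$ be the part with the largest number $j$ of antifields, and suppose $j\ge1$. Then $\xi Q\,\Delta_j=0$. The degree of $\Delta_j$ in $\xi$ is at least $j$, and $n<0$ by (5.4).

By (H1), $\Delta_j=\xi QX$. We have $\gamma X=0$, since $\gamma$ anticommutes with $q$ and $Q$. Subtracting $bX=\xi QX+\delta X$ lowers $j$.

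We are left with $\Delta\in\mathcal O\otimes V$, of degree zero or one in $\xi$, and on this space $b=\xi Q$.

### 5.3 Higher loops and the matter sector

The supercharges preserve $n$, $r$ and the number $p$ of chiral fields. We can therefore treat each component separately.

- If $n\neq0$, we apply (H1) or (H2) to the triplet $(\tau,\zeta,\rho)$. By (5.4) this covers every term with $w<0$, that is, all orders beyond one loop. It also covers every term that depends on $v$.
- If $n=0$, the coefficients are polynomials in the triplet $(\ln\tau,\,Q_\alpha\ln\tau,\,Q^2\ln\tau)$. We apply (H1) or (H2) to the terms of positive degree in this triplet.
- If $p>0$, we apply (H1) or (H2) to the triplets $(\phi,\psi,F)$.

The remaining terms depend on no parameter other than $M$ and $\chi$, and contain no chiral field. Since their $\Phi$-charge vanishes, they contain no antichiral field either.

### 5.4 Pure gauge sector

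Let $V_g\subset V$ be the space of pure gauge functionals with $\hat d=4$. Let $Q^{(0)}$ be obtained from $Q$ by dropping the deformation in (2.2) while keeping (4.1).

The difference $Q-Q^{(0)}$ raises the degree in $(M,\chi)$, and this degree is bounded because $R\ge-4$ on $V_g$. It is therefore enough to prove (★) for $Q^{(0)}$. Indeed, we then solve for the term of lowest degree, subtract $\xi QX$ or $Q^2X$, and repeat.

Appendix B shows that $V_g=P\oplus T$. The space $P$ carries operators obeying (5.1), so (H1) and (H2) dispose of it. The space $T$ consists of $Q^{(0)}$-invariant Lorentz scalars with $R=-2$ or $R=-4$. Their coefficients are scalars of the opposite charge built from $M,\chi,\xi$. With ${\rm tr}M=\epsilon^{\alpha\beta}M_{\alpha\beta}$, the complete list is

| | ghost number 0 | ghost number 1 |
|---|---|---|
| $R=2$ | ${\rm tr}M,\ \ \chi^2$ | $\xi^\alpha\chi_\alpha$ |
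| $R=4$ | $({\rm tr}M)^2,\ \ \det M,\ \ \chi^2\,{\rm tr}M$ | the two contractions of $\xi M\chi$ |

By (4.1), $\xi Q$ is injective on homogeneous polynomials in $M$ of positive degree. Counting dimensions shows that every entry of the last column is exact. The only invariants in the first column are

$$
\chi^2\propto Q^2({\rm tr}M)^2,\qquad\chi^2\,{\rm tr}M\propto Q^2({\rm tr}M)^3 .
$$

Both are $Q^2$-exact, which completes the proof of (★). Any flavor symmetry or charge conjugation can be maintained by averaging $X$ and $\Xi$.

### 5.5 Slavnov–Taylor identity and renormalization group

Suppose (4.4) holds below order $L\ge1$. The breaking at order $L$ is admissible and has weight $1-L\le0$. By item 3 of Section 4.2 we may assume that it vanishes at $\xi=0$. By (★) it equals $bX$, so a counterterm removes it. Induction on $L$, followed by restriction to a physical point, proves (A).

We now show that

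$$
\Big(\mu\frac{\partial}{\partial\mu}+\beta^I\frac{\partial}{\partial v^I}\Big)\Gamma=\mathcal B_\Gamma(\Xi\cdot\Gamma),\qquad\beta^IK_I=Q^2X,\quad X\in\mathcal O[[\hbar]]\otimes V.\tag{5.5}
$$

The right-hand side is an infinitesimal redefinition of fields and antifields, in general nonlinear.

At tree level (5.5) holds with $X=\Xi=0$. Suppose it holds below order $L$. The condition $Q_\alpha(\beta^IK_I)=0$ says that $\beta^I\partial/\partial v^I$ commutes with $Q^{\rm par}$. Differentiating (4.4) then shows that $\mathcal B_\Gamma$ annihilates the left-hand side. It annihilates the right-hand side because $\mathcal B_\Gamma^2=0$.

The difference of the two sides at order $\hbar^L$ is thus an admissible $b$-cocycle of ghost number zero and weight $1-L$. By (★) it equals $Q^2X_L+b\,\Xi_L$, and we absorb it into $X$ and $\Xi$. This proves (5.5).

At a physical point the variations of the parameters vanish, so $Q^2$ in (5.5) acts on the fields only. The flow therefore stays among physical points and moves the action along $Q^2V$. It contains no derivative with respect to $C$, and it does not change $\bar h$ or $\bar m$. Together with Section 3.2, this proves (B).

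At one loop this agrees with the explicit results of [7, 10]. As a further consequence, take $\mathcal N=1$. Then $Q^2$ vanishes on the $e=2$ operators of the sector $(0,3)$, so $\tilde t_6$ does not run. This protection was noticed at one loop in [11], where its extension to higher orders was left open.

## 6 A finite deformation of $N=4$ SYM

The trace parts of $\bar\lambda^2$ and $Y_\alpha$ play no role in the check of $\{Q_\alpha,Q_\beta\}=0$. We can therefore take all fields traceless and replace these two expressions in (2.2) by their traceless parts. Sections 3–5 apply to this $SU(\mathcal N)$ theory, with fewer color structures.

We take $\mathcal N\ge3$, three massless flavors, and

$$
W=h\,\epsilon^{ijk}{\rm Tr}\,\phi_i\phi_j\phi_k,\qquad\bar h_{ijk}=\bar h\,\epsilon_{ijk}.\tag{6.1}
$$

The term (2.5) remains invariant, because $\epsilon_{ijk}{\rm Tr}\,\bar\phi^j\bar\phi^k=0$. We impose $SU(3)$ symmetry and charge conjugation, which here acts as $\varphi\to-\varphi^T$, $C\to-C$. We tune $h$ so that the theory at $C=0$ is $N=4$ SYM.

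We use two known properties of that theory. It is finite to all orders [22]. Its gauge invariant local operators, modulo the equations of motion, carry a unitary representation of the superconformal algebra. In perturbation theory, unitarity means that the norm of a nonzero operator is a series with positive leading coefficient.

We call a direction in coupling space *null* if its insertion at $\xi=0$ is a field redefinition. The deformed theory is finite if $\beta$ is null.

*Order zero.* At $C=0$, $\beta$ is a null combination of the two kinetic terms and $Q^2\int W$. Only one such combination is null, and it corresponds to rescaling the chiral multiplets.

This rescaling is a field redefinition for all values of the parameters. Its effect on $\Gamma$ is a $\mathcal B_\Gamma$-invariant insertion whose tree-level term is $Q^2$-exact by (H2). The induction of Section 5.5 therefore represents it by a null vector field of the form $Q^2X'$. Subtracting a multiple of this vector field from $\beta$, we set the order-zero part of $\beta$ to zero.

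Let $E_k$ be the space of $Q^2$-exact couplings of order $C^k$, and let $v_k\in E_k$. By (B) and R-symmetry, the remaining flow is

$$
\beta_1=\mathcal A_1v_1+s_1,\qquad\beta_2=\mathcal A_2v_2+s_2(v_1),\qquad s_k\in E_k .\tag{6.2}
$$

Here $\mathcal A_k$ is the anomalous dimension matrix of the corresponding insertions in the undeformed theory.

*Positivity.* We show that $\mathcal A_k$ is invertible on $E_k$ modulo null directions. The argument is modeled on the treatment of marginal couplings in [23].

Differentiating (4.4) with respect to $v$ shows that the renormalized insertion of $Q^2K$ is $Q^2$ acting on that of $K$. It therefore suffices to consider local operators $O=Q^2O'$ of the $N=4$ theory. Those relevant at order $C^k$ form a finite dimensional space that is stable under dilatations. They have undotted spin $2-k$ and, classically, $e=4-2k$.

Let $Q_-$ be the supercharge which lowers the spin component $J_3$. In radial quantization

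$$
\{Q_-,Q_-^\dagger\}\propto d+\tfrac32R-2J_3,\tag{6.3}
$$

with a positive constant, where $d$ is now the full dimension. On the highest spin component of $O$, the right-hand side equals the anomalous dimension. If it vanishes, then $Q_-^\dagger O=0$. Since $O$ lies in the image of $Q_-$, its norm then vanishes and $O=0$.

All these anomalous dimensions are therefore positive. This remains true on invariant subspaces and after dividing by total derivatives, which proves the claim.

*Order $C$.* The space $E_1$ is spanned by

$$
C^{\alpha\beta}Q^2\!\int{\rm Tr}\,f_{\alpha\beta}\{\phi_i,\bar\phi^i\},\qquad C^{\alpha\beta}Q^2\!\int\epsilon^{ijk}{\rm Tr}\,\psi_{i\alpha}\psi_{j\beta}\phi_k .\tag{6.4}
$$

It contains no null direction, as we can check at the lowest order in $\hbar$. By Table 1 and charge conjugation, the only covariant field redefinitions of order $C$ are $\delta\lambda\sim C\psi\bar\phi$ and $\delta\bar F\sim Cf\bar\phi,\ C\psi\psi$. A null combination of (6.4) would thus vanish identically when $F$ and $\Sigma$ are replaced by their equations of motion.

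After this replacement the first term contains $\epsilon_{ijk}{\rm Tr}\,f\bar\phi^i\bar\phi^j\bar\phi^k$. The second is a multiple of ${\rm Tr}\,\psi_i\psi_j[\bar\phi^i,\bar\phi^j]$. These are independent and nonzero for $\mathcal N\ge3$. Hence $\beta_1=0$ has the unique solution $v_1=-\mathcal A_1^{-1}s_1$.

The same list of redefinitions shows that the vertex $C^{\alpha\beta}{\rm Tr}\,f_{\alpha\beta}\bar\lambda^2$ cannot be removed, so the deformation is nontrivial.

*Order $C^2$.* We choose $v_2$ so that $\beta_2$ is null in the undeformed theory. It is then null in the deformed theory as well. Indeed, a remainder of order $C^3$ or higher would be a local insertion with $e<0$, whereas all fields and antifields have $e\ge0$.

This proves (C). The fixed point is unique up to null couplings, and it is infrared attractive along $E_1$ and $E_2$. The inverses of $\mathcal A_k$ are formal Laurent series in $\hbar$, so our argument does not exclude finitely many negative powers in $v_k$. They can be absorbed by counting $C$ as a suitable power of $\hbar$.

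## 7 Conclusions

The solution of the superpotential problem found at one loop in [9] persists to all orders, for any number of adjoint flavors and in the presence of masses. Neither symmetry is anomalous, and only $Q^2$-exact terms run. This gives the all-order non-renormalization of $C^{\alpha\beta}$ asked for in [12], and it leads to a finite $N=1/2$ deformation of the $SU(\mathcal N)$ $N=4$ theory.

All our statements are perturbative and refer to the Wess–Zumino gauge. We have not computed the coefficients in (6.2). Result (C) is not claimed for the $U(\mathcal N)$ theory, where the free abelian fields give null directions already at order $C$. Results (A) and (B) do hold for that theory.

## Appendix A: Invariance of the antichiral superpotential

Define

$$
I_\alpha=\int\bar h_{ijk}{\rm Tr}\,\Sigma_\alpha\bar\phi^i\bar\phi^j\bar\phi^k,\qquad J_\alpha=\int\bar h_{ijk}{\rm Tr}\,\bar\lambda^{\dot\alpha}\bar\phi^i(\nabla_{\alpha\dot\alpha}\bar\phi^j)\bar\phi^k .
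$$

We integrate by parts and use the cyclicity of $\bar h_{ijk}$. The first two terms of (2.5) vary only through $Y^\beta$, and give $C_{\alpha\beta}(I^\beta-J^\beta)$. Without their numerical coefficients, the third and fourth terms give $C_{\alpha\beta}I^\beta$ and $-C_{\alpha\beta}(I^\beta+3J^\beta)$. The sum vanishes with the coefficients $-\frac43$ and $-\frac13$.

In the mass term, the variation of $\bar F$ gives $C_{\alpha\beta}\int\bar m_{ij}{\rm Tr}\,\Sigma^\beta\bar\phi^i\bar\phi^j$. This cancels against the variation of $f_{\alpha\beta}$.

## Appendix B: Pure gauge functionals

In this Appendix $Q$ is undeformed. We set $\bar\Sigma_{\alpha\dot\alpha\dot\beta}=\nabla_{\alpha(\dot\alpha}\bar\lambda_{\dot\beta)}$, so that

$$
Q_\alpha\bar f_{\dot\alpha\dot\beta}=\bar\Sigma_{\alpha\dot\alpha\dot\beta},\qquad Q^2\bar f_{\dot\alpha\dot\beta}=\{\bar\lambda_{\dot\alpha},\bar\lambda_{\dot\beta}\}.
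$$

After integration by parts, $V_g$ is spanned by terms $XX'$, $X\bar\lambda\bar\lambda$ and $\bar\lambda^4$. Here $X$ and $X'$ belong to

$$
\mathcal W=\{\lambda,f,D,\Sigma\}\qquad\text{or}\qquad\mathcal T=\{\bar f,\bar\Sigma\}.
$$

Mixed products $\mathcal W\mathcal T$ are excluded because they have free dotted indices. For each $\beta$, the fields $(\lambda_\beta,\ f_{\alpha\beta}+\epsilon_{\alpha\beta}D,\ \Sigma_\beta)$ transform as a triplet.

We define $P=P_1+P_2+P_3$ as follows.

- $P_1$ is spanned by $\int{\rm Tr}XX'$ and $\int{\rm Tr}X\,{\rm Tr}X'$ with $X,X'\in\mathcal W$.
- $P_2$ is spanned by $\int a_{ABC}X^A\bar\lambda^B_{\dot\alpha}\bar\lambda^{C\dot\alpha}$, with $X\in\mathcal W$ and $a_{ABC}$ an invariant tensor symmetric in $BC$.
- $P_3$ is spanned by $U_3=\int{\rm Tr}\,\bar f_{\dot\alpha\dot\beta}\bar\lambda^{\dot\alpha}\bar\lambda^{\dot\beta}$, $Q_\alpha U_3$ and $Q^2U_3=3\int{\rm Tr}(\bar\lambda^2\bar\lambda^2)$.

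For $\mathcal N=1$ we omit $P_3$ and the double traces. For traceless fields we omit traces of a single field.

On these expressions, taken formally, (5.3) defines operators $q^\alpha$ with $\mathsf N=2,1,1$ respectively. We must check that integration by parts imposes no relation among the expressions. The relations form a $Q$-stable space, so if there is a nonzero relation, there is also a nonzero invariant one. We examine such a relation by increasing order in the fields.

1. At generic momentum the linearized $\lambda,f,D,\Sigma$ are independent variables. The $P_1$ component of the relation therefore vanishes.
2. The $P_2$ component is invariant, so it has $X=\Sigma$. We evaluate its cubic part on three plane waves with complex momenta, two of which solve the free Weyl equation. Only the term with $\Sigma$ on the third wave survives, and this forces $a_{ABC}=0$.
3. The $P_3$ component is a multiple of $\int{\rm Tr}(\bar\lambda^2\bar\lambda^2)$, which is nonzero for $\mathcal N\ge2$.

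Hence there is no relation, and (5.1) holds on $P$.

It remains to treat the terms containing $\mathcal T$. Since $\int{\rm Tr}\bar f\bar f\propto\int{\rm Tr}ff$, this term lies in $P$. Acting with $Q_\alpha$ and $Q^2$ shows the same for $\int{\rm Tr}\bar f\bar\Sigma_\alpha$ and $\int{\rm Tr}\bar\Sigma^\alpha\bar\Sigma_\alpha$. The part of $\bar\Sigma\bar\Sigma$ that is symmetric in the undotted indices vanishes by statistics. The double traces are treated in the same way.

In $\mathcal T\bar\lambda\bar\lambda$ the color tensor is antisymmetric in the two gauginos. If it is the structure constant, the term lies in $P_3$. The only other invariant tensor gives

$$
U=\int{\rm Tr}(\bar f_{\dot\alpha\dot\beta}\bar\lambda^{\dot\alpha})\,{\rm Tr}\bar\lambda^{\dot\beta}
$$

and its variation $Q_\alpha U$. Expanding the total derivative $\partial_{\alpha\dot\alpha}({\rm Tr}\bar\lambda^{\dot\alpha}\,{\rm Tr}\bar\lambda^2)$ shows that $Q_\alpha U\in P_2$. By (H1) there is a scalar $U'\in P_2$ with $Q_\alpha(U-U')=0$.

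A complement $T$ of $P$ can therefore be chosen inside the span of $U-U'$ and the $\bar\lambda^4$ terms. These are invariant Lorentz scalars with $R=-2$ and $R=-4$, as used in Section 5.4. Finally $Q^2V_g=Q^2P$, whose $e=0$ part is spanned by $Q^2U_3$, as used in Section 3.2.
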